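\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Positive currents and algebraic curves of bounded mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\err}{err}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
We prove that on every complex projective manifold a closed positive current of bidimension
$(1,1)$ with an algebraic class is a weak limit of algebraic $1$-cycles whose masses are
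bounded by a fixed multiple of the mass of the current. This is Demailly's Hodge conjecture
for currents of this bidimension with a control of the mass. We represent a current by almost
holomorphic maps of surfaces, make them almost harmonic by a variational principle, and
thicken their graphs into complete intersections. The estimates do not depend on the genus of
the surfaces. We also show that effective cycles suffice for all closed forms with an algebraic
class that are uniformly close to a power of a Hodge metric. Finally, we derive a pointwise
bound, up to a closed form, for a $(1,1)$-form from its integrals over algebraic curves.
\end{abstract}

\maketitle

\section{Introduction and main definitions}
\label{sec: intro}

\subsection{Motivation}
Closed positive currents are the analytic counterpart of effective algebraic cycles. They arise
in complex dynamics, in value distribution theory, in the study of foliations, and as powers of
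K\"ahler and balanced metrics. How far such a current can be from algebraic cycles is a basic
problem of the theory.

Let $T$ be a closed strongly positive current of bidimension $(p,p)$ on a projective manifold $X$
of dimension $n$, whose class is a real combination of Hodge classes. Demailly considered two
approximation statements. The strong one, $\mathrm{HC}^+$ in the notation of \cite{BH}, says
that $T$ is a weak limit of effective real cycles. He proved it for $p=n-1$ and showed that it
implies the Hodge conjecture \cite{D1}. Babaee and Huh \cite{BH} disproved it on a toric
fourfold by means of a tropical surface, and Adiprasito and Babaee \cite{AB} gave
counterexamples in every dimension and codimension greater than one. The weak statement,
$\mathrm{HC}'$, allows coefficients of both signs, in the cycles as well as in $T$. It is
equivalent to the Hodge conjecture \cite[Theorem 13.40]{D2}, see also \cite{M} and the recent
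note \cite{B}. In particular, it holds for $p=1$.

These results on $\mathrm{HC}'$ give no bound on the mass $\sum|a_i|\deg Z_i$ of the
approximating cycles $\sum a_iZ_i$. Their positive and negative parts may diverge, and then an
estimate for algebraic cycles says nothing about $T$. This leaves the problem of
\emph{mass control}, which lies between the two statements:
\begin{center}
\emph{is $T$ a weak limit of algebraic cycles of bounded mass?}
\end{center}
Equivalently, is $T$ a difference of two limits of effective cycles? We know of no answer in the
literature for $1\le p\le n-2$.

We solve this problem for $p=1$ on all projective manifolds. Firstly, we show that
$T=T^+-T^-$, where $T^\pm$ are limits of effective curves with masses at most $C(X)$ times
that of $T$. Moreover, $T^-$ is bounded pointwise by a multiple of the Newtonian potential of
$T$ (Theorem \ref{thm: main}). Secondly, no negative part is needed if $T$ is uniformly close to
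$\eta^{n-1}$ for a Hodge metric $\eta$. Thus on every projective manifold $\mathrm{HC}^+$ holds
on an $L^\infty$-open set of currents (Theorem \ref{thm: effective}). Thirdly, a $(1,1)$-form
with bounded averages over algebraic curves has bounded averages against all closed positive
currents with an algebraic class (Corollary \ref{cor: dual}). We do not claim that $T^-$ can be
dropped in general, and our method does not apply to $2\le p\le n-2$.

The closest earlier result is the regularization theorem of Dinh and Sibony \cite{DS}. It writes a
closed positive current on a compact K\"ahler manifold as a difference of two limits of
\emph{smooth} closed positive forms with bounded masses. From it we take the idea of iterating a
positive kernel with a mild singularity along the diagonal. The alternating sum in our last step
is modelled on Chow's moving lemma \cite{Ch}. The main new step is the construction of algebraic
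curves from an arbitrary current in Section \ref{subsec: graphs}.

\subsection{Structure of the paper}
Subsection \ref{subsec: definitions} fixes the terminology. In Section \ref{sec: surfaces} we
approximate a current by weighted maps of Riemann surfaces that are almost holomorphic and almost
harmonic. In Section \ref{sec: ci} we treat Lipschitz forms and replace the graphs of these maps
by complete intersections. In Section \ref{sec: residual} we identify the limit of the resulting
curves as $T+RT$, where $R$ is a smoothing operator. In Section \ref{sec: main} we eliminate the
term $RT$ and obtain the main results.

\subsection{Definition of approximable currents}
\label{subsec: definitions}
Let $X\subset\PP=\PP^N(\CC)$ be a connected projective manifold of dimension $n\ge2$. We shall
use the following conventions:
\begin{itemize}
\item $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $\omega=dd^c\log|x|^2$ is the
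Fubini--Study form;
\item $\cP(X)$ is the cone of closed positive currents of bidimension $(1,1)$ on $X$ (in this
bidimension positivity and strong positivity coincide);
\item $\sigma_T=T\wedge\omega$ is the trace measure of $T\in\cP(X)$, and
$\|T\|=\langle T,\omega\rangle$ is its mass;
\item $\NS(X)_\RR$ is the real span of the classes of divisors;
\item $C$ denotes positive constants which, unless stated otherwise, depend only on
$X\subset\PP$.
\end{itemize}

\begin{defn}
A \emph{$1$-cycle} is a finite sum $\sum a_i[Z_i]$, where the $Z_i\subset X$ are distinct
irreducible algebraic curves and $a_i\in\RR$. Its \emph{mass} is $\sum|a_i|\deg Z_i$. It is
\emph{effective} if all $a_i\ge0$. A current is \emph{approximable} if it is a weak limit of
effective $1$-cycles. The set of approximable currents is denoted by $\cA(X)$.
\end{defn}

The mass is continuous on $\cP(X)$, and the subsets $\{\|T\|\le c\}$ are compact and metrizable.
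Hence $\cA(X)$ is a closed convex subcone of $\cP(X)$. Direct images under morphisms preserve
approximability.

\begin{defn}
A real class of type $(n-1,n-1)$ is \emph{algebraic} if it is the class of a $1$-cycle.
\end{defn}

Approximable currents have algebraic classes. By the hard Lefschetz theorem and the Lefschetz
theorem on $(1,1)$-classes, algebraic classes are the same as real combinations of Hodge classes.
For the same reason, if $\eta$ is a K\"ahler form with class in $\NS(X)_\RR$, then
multiplication by $\eta^{n-2}$ maps $\NS(X)_\RR$ isomorphically onto the space of algebraic
classes.

\begin{defn}
The \emph{Newtonian potential} of $T\in\cP(X)$ is
$$U_T(x)=\int_X\dist(x,y)^{2-2n}\,d\sigma_T(y)\,.$$
\end{defn}
Note that $\|T\|\le C\,U_T$ everywhere and $\|U_T\|_{L^1}\le C\|T\|$.

\section{Currents and almost harmonic surfaces}
\label{sec: surfaces}
In this section we work in the ambient space $\PP$. Riemann surfaces are compact, but not
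necessarily connected.

\subsection{Energy and tension}
Let $f:\Sigma\to\PP$ be a smooth map of a Riemann surface. In a local coordinate $z$ on $\Sigma$
put $dA=\frac{i}{2\pi}dz\wedge d\bar z$. Denote by $f_z$ and $f_{\bar z}$ the $(1,0)$-vectors
obtained by differentiating the holomorphic coordinates of $f$, and put
$\tau=\nabla_{\bar z}f_z$. If
$\omega=\frac{i}{2\pi}\sum g_{a\bar b}\,dy^a\wedge d\bar y^b$, we write
$|v|^2=\sum g_{a\bar b}v^a\bar v^b$. The quantities
$$
E(f)=\int_\Sigma(|f_z|^2+|f_{\bar z}|^2)\,dA\,,\quad
E''(f)=\int_\Sigma|f_{\bar z}|^2\,dA\,,\quad
\mathcal T(f)=\int_\Sigma|\tau|\,dA
$$
do not depend on the coordinate. Here $E(f)=\frac12\int|df|^2$ is the Dirichlet energy, and
$\mathcal T(f)$ is a fixed multiple of the $L^1$-norm of the tension field. We have the classical
identity (see \cite{L})
\begin{equation}\label{eq: energy}
E(f)=\int_\Sigma f^*\omega+2E''(f)\,.
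\end{equation}

Embed $\PP$ isometrically in some $\RR^M$, and let $\Pi$ be the nearest point projection of a
tubular neighborhood onto $\PP$. At a point of $\PP$ the differential $d\Pi$ is the orthogonal
projection to the tangent space. On tangent vectors $D^2\Pi$ is the second fundamental form, so
its values are normal. Since $\Pi$ is the gradient of $\frac12(|x|^2-\dist(x,\PP)^2)$, the
trilinear form $\langle D^2\Pi(\cdot,\cdot),\cdot\rangle$ is symmetric. For a conformal metric on
$\Sigma$, the tension field of $f$ is the tangential part of $\Delta f$.

\subsection{Almost holomorphic surfaces}
We start with a filling estimate.

\begin{lem}\label{lem: filling}
A piecewise smooth loop $\gamma$ of length $\ell$ in $\PP$ bounds a Lipschitz disk of area at
most $C\ell$.
\end{lem}
\begin{proof}
Fix a unit vector $p\in\CC^{N+1}$ and write a unit vector $x$ as $ap+v$ with $v\perp p$. The
maps $[x]\mapsto[ap+tv]$, $0\le t\le1$, contract the set $\{a\ne0\}$ to $[p]$ along paths of
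bounded length, and their differentials have norms at most $C/|a|$. For almost every $p$ the loop
lies in this set, and we get a disk of area at most $C\int_\gamma|a|^{-1}$. The mean value of
$|\langle x,p\rangle|^{-1}$ over $p$ is finite and independent of $x$, so some $p$ gives the
required disk.
\end{proof}

Denote by $\bM$ the mass of a current in $\RR^M$ in the sense of geometric measure theory. We
use the polyhedral approximation theorem \cite[4.2.24]{F}: if $T$ is a normal current in $\RR^M$,
$K$ is a compact neighborhood of its support and $\eps>0$, then there is a real polyhedral chain
$P$ in $K$, at flat distance at most $\eps$ from $T$, such that
$$\bM(P)+\bM(\partial P)\le\bM(T)+\bM(\partial T)+\eps\,.$$

\begin{prop}\label{prop: almost holomorphic}
For any $T\in\cP(X)$ there are Riemann surfaces $\Sigma_k$, smooth maps $f_k:\Sigma_k\to\PP$ and
weights $\lambda_k>0$ such that
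\begin{equation}\label{eq: almost holomorphic}
\lambda_k\,(f_k)_*[\Sigma_k]\to T\quad\text{weakly on }\PP\,,\qquad \lambda_kE''(f_k)\to0\,.
\end{equation}
\end{prop}
\begin{proof}
Regard $T$ as a $2$-dimensional current in $\RR^M$. It has no boundary. Its density with respect
to $\sigma_T$ is a convex combination of unit bivectors of complex lines, so $\bM(T)\le\|T\|$.
Choose polyhedral chains $P_k\to T$ as above, with $\eps=1/k$ and $K$ the $1/k$-neighborhood of
$\PP$. Lower semicontinuity of the mass gives $\bM(P_k)\to\bM(T)$ and $\bM(\partial P_k)\to0$.
These properties survive a small perturbation of the coefficients. So we may assume that
$P_k/\lambda_k$ is an integral chain of a simplicial complex in $\RR^M$, for some $\lambda_k>0$.

Take each oriented triangle of this chain as many times as its multiplicity prescribes, and glue
oppositely oriented copies of each edge in pairs as long as possible. The result is a compact
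oriented surface with a piecewise linear map to $\RR^M$. Its area is $\bM(P_k)/\lambda_k$, and its
boundary has length $\bM(\partial P_k)/\lambda_k$. Compose this map with $\Pi$, which increases
lengths by a factor of at most $1+o(1)$, and fill the boundary loops by Lemma \ref{lem: filling}.
The added disks have total area $o(1)/\lambda_k$. We obtain a Lipschitz map of a closed oriented
surface $\Sigma_k$ to $\PP$. Mollification followed by $\Pi$ approximates it in
$C^0\cap W^{1,2}$ by smooth maps, and areas and direct images are continuous in this topology.
Thus there are smooth maps $f_k$ with
$$\lambda_k(f_k)_*[\Sigma_k]\to\Pi_*T=T\,,\qquad \lambda_k\mathrm{Area}(f_k)\le\|T\|+o(1)\,.$$

Let $g$ be the Riemannian metric of $\PP$ and $g_0$ any metric on $\Sigma_k$. Give $\Sigma_k$ the
complex structure of the metric $f_k^*g+sg_0$, $s>0$. In this metric $|df_k|^2\le2$, so $E(f_k)$
does not exceed its area, which tends to $\mathrm{Area}(f_k)$ as $s\to0$. Hence we can arrange
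that $\lambda_kE(f_k)\le\|T\|+o(1)$. Since $\lambda_k\int f_k^*\omega\to\|T\|$, the statement
follows from \eqref{eq: energy}.
\end{proof}

\subsection{Reducing the tension}
We have no control of the genus or of the conformal type of $\Sigma_k$. Nevertheless, by
\eqref{eq: energy} the map $f_k$ almost minimizes the energy in its homotopy class, and this
suffices to find an almost critical point nearby.

Recall Ekeland's principle \cite{E}. Let $\Phi$ be a lower semicontinuous function on a complete
metric space, with values in $[0,+\infty]$, and let $\Phi(f)\le\eps^2$ with $\eps>0$. Then there
is a point $g$ such that $\Phi(g)\le\Phi(f)$, $d(f,g)\le\eps$ and
$\Phi(h)\ge\Phi(g)-\eps\,d(g,h)$ for all $h$. We apply it with the uniform distance, which does
not involve the geometry of the surface.

\begin{prop}\label{prop: almost harmonic}
The maps in Proposition \ref{prop: almost holomorphic} can be chosen so that, in addition,
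$\lambda_k\mathcal T(f_k)\to0$.
\end{prop}
\begin{proof}
Choose $\eps_k\to0$ with $\lambda_kE''(f_k)<\eps_k^2$. Fix a large $k$ and drop it from the
notation. Continuous maps $\Sigma\to\PP\subset\RR^M$ homotopic to $f$ form a complete space with
respect to the uniform distance. Put $\Phi(h)=\lambda E''(h)$ if $h\in W^{1,2}$, and
$\Phi(h)=+\infty$ otherwise. Smooth maps are dense in $C^0\cap W^{1,2}$, so by
\eqref{eq: energy} the functional $\Phi$ differs from $\lambda E/2$ by a constant. In particular,
it is lower semicontinuous. Let $g$ be the map given by Ekeland's principle.

Fix a conformal metric on $\Sigma$ and put $a=\operatorname{tr}D^2\Pi_g(dg,dg)$. This is an
integrable vector field normal to $\PP$. For a smooth $\varphi:\Sigma\to\RR^M$ the maps
$\Pi(g+s\varphi)$ are within $C|s|\sup|\varphi|$ of $g$, and the symmetry of $D^2\Pi$ gives
$$\frac{d}{ds}\Big|_{s=0}E\big(\Pi(g+s\varphi)\big)=
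\int_\Sigma\langle dg,d\varphi\rangle+\langle a,\varphi\rangle\,.$$
By the choice of $g$, this derivative is at most $C\eps\lambda^{-1}\sup|\varphi|$ in absolute
value. Therefore the distribution $\mu=\Delta g-a$ is a measure of total variation at most
$C\eps/\lambda$.

It remains to smooth $g$. Put $g_t=e^{t\Delta}g$ and $h_t=\Pi\circ g_t$. As $t\to0$, both $g_t$
and $h_t$ tend to $g$ in $C^0\cap W^{1,2}$. We have
$$\Delta h_t=d\Pi_{g_t}(e^{t\Delta}\mu)+d\Pi_{g_t}(e^{t\Delta}a)+
\operatorname{tr}D^2\Pi_{g_t}(dg_t,dg_t)\,.$$
The heat semigroup does not increase the total variation, so the first term has $L^1$-norm at
most $C\eps/\lambda$. The second term tends in $L^1$ to $d\Pi_g(a)=0$. The third tends in $L^1$
to $a$, so its tangential part tends to zero. Hence for small $t$ the smooth map $h=h_t$
satisfies
$$\lambda\mathcal T(h)\le C\eps\,,\qquad\lambda E''(h)\le\eps^2\,,\qquad\sup|h-f|\le2\eps\,.$$
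Finally, let $\psi$ be a smooth $2$-form on $\PP$. Stokes' formula for the homotopy
$\Pi((1-s)f+sh)$ gives
$$\lambda\Big|\int_\Sigma h^*\psi-\int_\Sigma f^*\psi\Big|\le
C\eps\sup|d\psi|\cdot\lambda\big(E(f)+E(h)\big)\,.$$
The last factor is bounded as $k\to\infty$ by \eqref{eq: energy}. So
\eqref{eq: almost holomorphic} remains true after we replace $f$ by $h$.
\end{proof}

\section{Complete intersections}
\label{sec: ci}

\subsection{Products of $(1,1)$-forms}
All algebraic curves in this paper come from the following standard lemma.

\begin{lem}\label{lem: products}
Let $Y$ be a projective manifold of dimension $m+1$, and let $\theta_1,\dots,\theta_m$ be smooth
closed semipositive $(1,1)$-forms with classes in $\NS(Y)_\RR$. Then
$\theta_1\wedge\dots\wedge\theta_m\in\cA(Y)$.
\end{lem}
\begin{proof}
Each $\theta_j$ is a uniform limit of K\"ahler forms with rational classes: add a small multiple
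of a Hodge metric and perturb the class inside $\NS(Y)_\RR$. By Tian's theorem \cite{T}, a
K\"ahler form with a rational class is a uniform limit of positive multiples of pullbacks of
Fubini--Study forms under projective embeddings. By the Crofton formula, a product of $m$ such
pullbacks is the average of the curves cut out by $m$ random hyperplanes, one in each embedding.
The lemma follows, since $\cA(Y)$ is a closed convex cone.
\end{proof}

The next statement is a quantitative version of the implication from the Hodge conjecture to
$\mathrm{HC}'$, cf. \cite[Theorem 13.40]{D2}. Its proof uses Schauder estimates, so it gives no
bound in terms of the mass, or even of the uniform norm.

\begin{prop}\label{prop: Lipschitz}
Let $\eta$ be a K\"ahler form on $X$ with class in $\NS(X)_\RR$. There is a constant $C_\eta$
such that
$$S+C_\eta\|S\|_{\mathrm{Lip}}\,\eta^{n-1}\in\cA(X)$$
for any closed real Lipschitz $(n-1,n-1)$-form $S$ with an algebraic class. Here
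$\|\cdot\|_{\mathrm{Lip}}$ is the $C^{0,1}$-norm.
\end{prop}
\begin{proof}
Assume that $\|S\|_{\mathrm{Lip}}=1$. In this proof the bounds may depend on $\eta$. There is a
harmonic $(1,1)$-form $\theta$ of bounded norm, with class in $\NS(X)_\RR$, such that
$V=S-\theta\wedge\eta^{n-2}$ is exact. By the $dd^c$-lemma $V=dd^cW$ for a real
$(n-2,n-2)$-form $W$. Explicitly, $W$ is the real part of a constant multiple of
$\bar\partial^*\partial^*G^2V$, where $G$ is the Green operator. By the Schauder estimates $W$ is
bounded in $C^2$.

Choose finitely many small smooth functions $\psi_j$ such that the forms $dd^c\psi_j$ span the
real $(1,1)$-forms at every point. Let $\eta_1,\dots,\eta_r$ be the list of all K\"ahler forms
$\eta\pm dd^c\psi_j$. For $I\in\{1,\dots,r\}^{n-2}$ put
$\eta_I=\eta_{i_1}\wedge\dots\wedge\eta_{i_{n-2}}$. These products span the real
$(n-2,n-2)$-forms at every point, and $\sum_I\eta_I=(r\eta)^{n-2}$. A surjection of smooth vector
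bundles splits, so $W=\sum_I\varphi_I\eta_I$ with functions $\varphi_I$ bounded in $C^2$. Then
$$S+c\,(1+r^{n-2})\,\eta^{n-1}=(c\eta+\theta)\wedge\eta^{n-2}+
\sum_I(c\eta+dd^c\varphi_I)\wedge\eta_I\,.$$
For a large $c$, independent of $S$, all factors on the right are positive definite. It remains
to approximate the $\varphi_I$ in $C^2$ by smooth functions and to apply Lemma
\ref{lem: products}.
\end{proof}

\subsection{Thickening the diagonal}
For $(y,x)\in\PP\times\PP$ and $0<\delta\le1$ put
$$\rho(y,x)=\frac{|y\wedge x|^2}{|y|^2|x|^2}\,,\qquad G_\delta=\log(\rho+\delta^2)\,,\qquad
\Theta_\delta=\omega_y+\omega_x+dd^cG_\delta\,,$$
where $\omega_y$ and $\omega_x$ are the pullbacks of $\omega$ from the two factors. In homogeneous
coordinates
$$\Theta_\delta=dd^c\log\big(|y\wedge x|^2+\delta^2|y\otimes x|^2\big)\,.$$
This is the pullback of a Fubini--Study form under an embedding, so $\Theta_\delta$ is a K\"ahler
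form.

For a smooth $2$-form $\psi$ on $X$, integration along the fibers of $\PP\times X\to\PP$ gives a
smooth $2$-form on $\PP$, which we denote by
$$H_\delta\psi=\int_{x\in X}\Theta_\delta^n\wedge\psi(x)\,.$$

\begin{defn}
For $T\in\cP(X)$ define a current $Q_\delta T$ on $X$ by
$\langle Q_\delta T,\psi\rangle=\langle T,H_\delta\psi\rangle$.
\end{defn}

\subsection{Thickening the graphs}
\label{subsec: graphs}
Suppose first that $T=f_*[\Sigma]$ for a holomorphic map $f$. Then $Q_\delta T$ is the direct
image of the form $(f\times\id)^*\Theta_\delta^n$ on $\Sigma\times X$, and so is approximable by
Lemma \ref{lem: products}. If $f$ is only smooth, the pullback of $\Theta_\delta$ need not be of
type $(1,1)$. We shall pull back the potential $G_\delta$ instead. The resulting loss of
positivity can be compensated by a form coming from $\Sigma$, and any such form is closed, of
type $(1,1)$, and has a class in $\NS(\Sigma\times X)_\RR$. This is where the bidimension
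$(1,1)$ is essential.

\begin{prop}\label{prop: Q}
For any $T\in\cP(X)$ and $0<\delta\le1$ we have $Q_\delta T\in\cA(X)$.
\end{prop}
\begin{proof}
Fix $\delta$ and write $G=G_\delta$. The constants in this proof may depend on $\delta$, but not
on the surface or the map. Let $f:\Sigma\to\PP$ be smooth, and put
$F=f\times\id:\Sigma\times X\to\PP\times X$. The expression
$$\err(f)=\big(|f_z||f_{\bar z}|+|f_{\bar z}|^2+|\tau|\big)\,dA$$
is a globally defined continuous non-negative $2$-form on $\Sigma$. Put $u=G\circ F$ and consider
the closed real $(1,1)$-form
$$\Omega_0=f^*\omega+\omega_x+dd^cu$$
on $\Sigma\times X$. Let us compare it with the semipositive $(1,1)$-form $\Theta^f$, defined at
each point as the pullback of $\Theta_\delta$ under the complex linear part of $dF$.

Fix a point $(z,x)$ and use a standard affine chart of $\PP$ centered at $f(z)$. The Christoffel
symbols vanish at its center, so $\tau=f_{z\bar z}$ at $z$. In these charts, and in finitely many
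charts covering $X$, the first and second derivatives of $G$ at $(f(z),x)$ are uniformly bounded.
Omitting the indices, we have $u_{x\bar x}=G_{x\bar x}$ and
\begin{align*}
u_{z\bar x}&=G_{y\bar x}\,f_z+G_{\bar y\bar x}\,\overline{f_{\bar z}}\,,\\
u_{z\bar z}&=G_{y\bar y}\big(f_z\overline{f_z}+f_{\bar z}\overline{f_{\bar z}}\big)+
2\operatorname{Re}\big(G_{yy}\,f_zf_{\bar z}+G_y\,\tau\big)\,.
\end{align*}
Also, $f^*\omega=(|f_z|^2-|f_{\bar z}|^2)\,dA$. Thus in the coordinates $(z,x)$ the Hermitian
matrices of $\Theta^f$ and $\Omega_0$ are
$$\begin{pmatrix}a&b^*\\ b&B\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}a+a'&(b+b')^*\\ b+b'&B\end{pmatrix},$$
where $B$ is positive definite, $B$ and $B^{-1}$ are uniformly bounded, and
\begin{equation}\label{eq: entries}
|b|\le C|f_z|\,,\qquad|b'|\le C|f_{\bar z}|\,,\qquad|a'|\,dA\le C\err(f)\,.
\end{equation}
Semipositivity of the first matrix means that $a\ge b^*B^{-1}b$. By \eqref{eq: entries}, the Schur
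complement of $B$ in the second matrix satisfies
$$\big(a+a'-(b+b')^*B^{-1}(b+b')\big)\,dA\ge-C_0\err(f)$$
with some constant $C_0$. Therefore, for any smooth $2$-form $\nu\ge C_0\err(f)$ on $\Sigma$, the
closed form
$$\Omega=\Omega_0+\nu$$
is semipositive. Its class is the sum of the class of $\omega_x$ and a class pulled back from
$\Sigma$. Applying Lemma \ref{lem: products} to each component of $\Sigma\times X$, we see that
$\pi_*(\Omega^n)\in\cA(X)$, where $\pi:\Sigma\times X\to X$ is the projection.

Next, we compare $\Omega^n$ with $F^*\Theta_\delta^n$. Decompose a $2$-form $\xi$ on
$\Sigma\times X$ as $\xi_0+\xi_1+\xi_2$, where $\xi_j$ has degree $j$ along $\Sigma$. For a
$2$-form $\psi$ on $X$ we have
$$\xi^n\wedge\pi^*\psi=\Big(n\,\xi_2\wedge\xi_0^{n-1}+
\tbinom n2\,\xi_1^2\wedge\xi_0^{n-2}\Big)\wedge\pi^*\psi\,.$$
The forms $\Omega$ and $F^*\Theta_\delta$ have the same bounded component $\xi_0$. Their
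components $\xi_1$ are $O(|f_z|+|f_{\bar z}|)$ and differ by $O(|f_{\bar z}|)$. Their components
$\xi_2$ differ by $\nu+O(\err(f))$. Both assertions follow by comparing the two forms with
$\Theta^f$. Since $\int F^*\Theta_\delta^n\wedge\pi^*\psi=\int_\Sigma f^*H_\delta\psi$, we get
\begin{equation}\label{eq: comparison}
\Big|\langle\pi_*(\Omega^n),\psi\rangle-\int_\Sigma f^*H_\delta\psi\Big|\le
C\sup|\psi|\int_\Sigma\big(\nu+\err(f)\big)\,.
\end{equation}

Now take the maps $f_k$ of Proposition \ref{prop: almost harmonic}. The numbers
$\lambda_kE(f_k)$ are bounded, so by the Cauchy--Schwarz inequality
$\lambda_k\int\err(f_k)\to0$. Hence we can choose smooth forms $\nu_k\ge C_0\err(f_k)$ with
$\lambda_k\int\nu_k\to0$. For the corresponding forms $\Omega_k$, \eqref{eq: comparison} and
\eqref{eq: almost holomorphic} give
$$\lambda_k\langle\pi_*(\Omega_k^n),\psi\rangle\to\langle T,H_\delta\psi\rangle\,.$$
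Thus $Q_\delta T$ is a limit of approximable currents.
\end{proof}

\section{The residual operator}
\label{sec: residual}
In this section we let $\delta$ tend to zero. From now on both $y$ and $x$ lie in $X$.

\subsection{The limit kernel}
Outside the diagonal of $X\times X$ the forms $\Theta_\delta$ converge locally uniformly to the
semipositive form $\Theta=dd^c\log|y\wedge x|^2$.

\begin{lem}\label{lem: kernel}
We have $|\Theta^n|\le C\dist(x,y)^{2-2n}$ and $|\nabla\Theta^n|\le C\dist(x,y)^{1-2n}$.
\end{lem}
\begin{proof}
The components of $y\wedge x$ generate the ideal of the diagonal. So the map
$(y,x)\mapsto[y\wedge x]$ is a morphism on the blowup of $X\times X$ along the diagonal, and
$\Theta$ extends to a smooth form there. In local coordinates put $w=x-y$, and consider a region
where $|w_j|\le2|w_1|$ for all $j$. The functions $y$, $w_1$ and $t_j=w_j/w_1$, $2\le j\le n$, are
coordinates on the blowup. Among their differentials and the conjugate ones, only the $2n-2$ forms
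$dt_j$, $d\bar t_j$ are unbounded on $X\times X$. These are $O(|w|^{-1})$, with derivatives
$O(|w|^{-2})$. Both estimates follow.
\end{proof}

\begin{defn}
For $T\in\cP(X)$ the \emph{residual current} $RT$ is defined by
$$\langle RT,\psi\rangle=\langle T,H\psi\rangle\,,\qquad
H\psi=\int_{x\in X\smallsetminus\{y\}}\Theta^n\wedge\psi(x)\,.$$
\end{defn}

Since $\Theta$ is semipositive, $H$ maps semipositive $(1,1)$-forms to semipositive ones. So
$RT$ is a positive current of bidimension $(1,1)$. By Lemma \ref{lem: kernel} and Fubini's
theorem, it is a form with integrable coefficients, obtained by integrating a component of
$\Theta^n$ against $T$ in the variable $y$. In particular,
\begin{equation}\label{eq: potential}
|RT|\le C\,U_T\quad\text{almost everywhere}\,.
\end{equation}

\subsection{Concentration on the diagonal}
The part of $\Theta_\delta^n$ that is not seen by $\Theta^n$ reproduces the current $T$.

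\begin{lem}\label{lem: limit}
For any smooth $2$-form $\psi$ we have $H_\delta\psi\to\psi+H\psi$ uniformly on $X$ as
$\delta\to0$.
\end{lem}
\begin{proof}
Using a partition of unity, assume that $\psi$ is supported in the interior of a closed
coordinate ball. For $y$ outside this ball the statement is clear, so let both $x$ and $y$ lie in
it. We use the coordinates $(y,w)$ with $w=x-y$, and put $r=(|w|^2+\delta^2)^{1/2}$.

The function $\rho$ is smooth and comparable to $|w|^2$. Its Taylor expansion in $w$ is
$\rho=q_y(w)+O(|w|^3)$, where $q_y$ is a positive definite Hermitian form. Let
$$\Xi_\delta=dd^c_w\log\big(q_y(w)+\delta^2\big)\,,$$
where $y$ is treated as a parameter. This form involves only $dw$ and $d\bar w$, and it is
$O(r^{-2})$. The derivatives of $\rho-q_y$ of order $j\le2$ in $w$ are $O(|w|^{3-j})$, so the
$w\bar w$-part of $dd^cG_\delta$ equals $\Xi_\delta+O(r^{-1})$. Differentiation in $y$ does not
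lower the order of vanishing of $\rho$ at $w=0$, so the other parts of $dd^cG_\delta$ are
$O(r^{-1})$. Consequently,
$$\Theta_\delta^n=\Xi_\delta^n+O(|w|^{1-2n})$$
uniformly in $\delta$. Outside $w=0$ we have $\Xi_\delta^n\to0$, so the second term tends to
$\Theta^n$ locally uniformly there. Since $|w|^{1-2n}$ is locally integrable on $\CC^n$, the
contribution of this term to $H_\delta\psi$ tends uniformly to $H\psi$.

The form $\Xi_\delta^n$ is a probability measure on $\CC^n$, namely the image of the
Fubini--Study volume $\Xi_1^n$ under $w\mapsto\delta w$. It contains all the differentials $dw$
and $d\bar w$, so in the product $\Xi_\delta^n\wedge\psi(y+w)$ we may replace $dx=dy+dw$ by $dy$.
Its contribution to $H_\delta\psi$ is therefore obtained by averaging the coefficients of $\psi$
against an approximate identity, and tends uniformly to $\psi$.
\end{proof}

Combining this with Section \ref{subsec: graphs}, we arrive at the following statement. It
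requires no assumption on the class of $T$.

\begin{thm}\label{thm: residual}
For any $T\in\cP(X)$ we have $RT\in\cP(X)$ and
$$T+RT\in\cA(X)\,,\qquad\|T+RT\|=n\deg X\cdot\|T\|\,.$$
If the class of $T$ is algebraic, then so is the class of $RT$.
\end{thm}
\begin{proof}
By Lemma \ref{lem: limit}, $Q_\delta T\to T+RT$. So $T+RT$ is approximable by Proposition
\ref{prop: Q}. In particular, it is closed and has an algebraic class, which implies the
assertions about $RT$. The form $H_\delta\omega$ is closed and cohomologous to
$\int_{x\in X}(\omega_y+\omega_x)^n\wedge\omega_x=n\deg X\cdot\omega$. This gives the mass.
\end{proof}

\begin{ex}
Suppose that a compact set $K\subset X$ supports a non-zero $T\in\cP(X)$. For instance, $K$ may
be the closure of a non-constant entire curve and $T$ an Ahlfors current. Let $V$ be an open
neighborhood of $K$ and let $c<1/(n\deg X)$. Effective cycles close to $T+RT$ have more than the
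proportion $c$ of their mass in $V$. Hence some irreducible algebraic curve has more than the
proportion $c$ of its area in $V$, however small $V$ is.
\end{ex}

\subsection{Iterating the residual operator}
Since $R$ preserves $\cP(X)$, it can be iterated. As in \cite{DS}, finitely many iterations
produce a regular form.

\begin{lem}\label{lem: iteration}
Let $T\in\cP(X)$.
\begin{itemize}
\item[(i)] If $T$ has bounded coefficients, then $\|RT\|_{\mathrm{Lip}}\le C\|T\|_{L^\infty}$.
\item[(ii)] For $j\ge n+2$ we have $\|R^jT\|_{\mathrm{Lip}}\le C_j\|T\|$.
\item[(iii)] For $j\ge1$ we have $|R^jT|\le C_j\,U_T$ almost everywhere.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{lem: kernel}, the kernel of $R$ and its gradient are integrable in each variable,
uniformly in the other one. This proves (i).

Since $(2n-2)\frac{n+1}{n}<2n$, the kernel is also bounded in $L^{(n+1)/n}$ in each variable,
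uniformly in the other one. By the inequalities of Minkowski and Young, it maps measures to
$L^{(n+1)/n}$, and $L^s$ to $L^{s'}$ for $\frac1{s'}=\frac1s-\frac1{n+1}\ge0$. Hence
$\|R^{n+1}T\|_{L^\infty}\le C\|T\|$, and (ii) follows from (i).

For any three points $x,y,v$, one of the distances $\dist(x,v)$, $\dist(v,y)$ is at least
$\frac12\dist(x,y)$. Therefore
$$\int_X\dist(x,v)^{2-2n}\dist(v,y)^{2-2n}\,\omega^n(v)\le C\dist(x,y)^{2-2n}\,.$$
Together with \eqref{eq: potential} this gives $U_{RT}\le C\,U_T$, and (iii) follows by induction.
\end{proof}

\section{Approximation with bounded mass}
\label{sec: main}

\subsection{The decomposition}
We can now cancel each residual current against the next one, until the remainder is regular
enough for Proposition \ref{prop: Lipschitz}.

\begin{thm}\label{thm: main}
For every projective manifold $X\subset\PP$ there is a constant $C$ with the following property.
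Any closed positive current $T$ of bidimension $(1,1)$ on $X$ with an algebraic class can be
written as
$$T=T^+-T^-\,,\qquad T^\pm\in\cA(X)\,,\qquad\|T^\pm\|\le C\|T\|\,,$$
where $T^-$ is a form with integrable coefficients and $|T^-|\le C\,U_T$. In particular, $T$ is a
weak limit of $1$-cycles with rational coefficients and masses at most $3C\|T\|$.
\end{thm}
\begin{proof}
Fix an integer $m$ with $2m\ge n+2$. By Theorem \ref{thm: residual}, all currents $R^jT$ are
closed, positive and have algebraic classes, and all currents $A_j=R^jT+R^{j+1}T$ are
approximable. By Lemma \ref{lem: iteration}(ii) and Proposition \ref{prop: Lipschitz}, the current
$R^{2m}T+c\,\omega^{n-1}$ is approximable for $c=C\|T\|$. So is $c\,\omega^{n-1}$, by Lemma
\ref{lem: products}. Put
\begin{align*}
T^+&=A_0+A_2+\dots+A_{2m-2}+\big(R^{2m}T+c\,\omega^{n-1}\big)\,,\\
T^-&=A_1+A_3+\dots+A_{2m-1}+c\,\omega^{n-1}\,.
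\end{align*}
Both currents are approximable, and
$$T^-=RT+R^2T+\dots+R^{2m}T+c\,\omega^{n-1}\,,\qquad T^+=T+T^-\,.$$
Lemma \ref{lem: iteration}(iii) gives $|T^-|\le C\,U_T$, and the mass bounds follow by
integration. For the last assertion, approximate $T^\pm$ by effective cycles, whose masses then
tend to $\|T^\pm\|$, and perturb their coefficients to rational ones.
\end{proof}

This gives a description of all limits of cycles of bounded mass.

\begin{cor}
A current on $X$ is a weak limit of a sequence of $1$-cycles of bounded mass if and only if it is
a difference of two closed positive currents of bidimension $(1,1)$ and its class is algebraic.
\end{cor}
\begin{proof}
If the masses are bounded, then along a subsequence the positive and the negative parts of the
cycles converge. This proves the necessity. Conversely, let $T_1-T_2$ have an algebraic class,
where $T_i\in\cP(X)$. Let $\gamma$ be the harmonic representative of the class of $T_1$. For large
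$c$ the form $S=c\,\omega^{n-1}-\gamma$ is positive. Both $T_1+S$ and $T_2+S$ have algebraic
classes, so Theorem \ref{thm: main} applies to them.
\end{proof}

\subsection{Approximation by effective cycles}
For currents with a bounded potential the negative part can be taken to be a multiple of a fixed
smooth form. Near such a form it can be dropped.

\begin{thm}\label{thm: effective}
Let $\eta$ be a K\"ahler form on $X$ with class in $\NS(X)_\RR$. There is a constant $C_\eta$
such that the following holds for any closed real current $T$ of bidimension $(1,1)$ with an
algebraic class.
\begin{itemize}
\item[(i)] If $\|T-\eta^{n-1}\|_{L^\infty}\le1/C_\eta$, then $T$ is a weak limit of effective
$1$-cycles.
\item[(ii)] If $T$ is positive and $U_T\le1$, then $T+C_\eta\,\eta^{n-1}$ is a weak limit of
effective $1$-cycles.
\end{itemize}
\end{thm}
\begin{proof}
Let $S$ be a closed real $(n-1,n-1)$-current with an algebraic class and $\|S\|_{L^\infty}\le1$.
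For a constant $c_1$, depending only on $X$ and $\eta$, the current $S'=S+c_1\eta^{n-1}$ is
positive. By Theorem \ref{thm: residual}, $S'+RS'\in\cA(X)$ and the class of $RS'$ is algebraic.
By Lemma \ref{lem: iteration}(i) and Proposition \ref{prop: Lipschitz},
$c_2\eta^{n-1}-RS'\in\cA(X)$ for another such constant $c_2$. Adding these currents, we get
$$S+(c_1+c_2)\,\eta^{n-1}\in\cA(X)\,.$$
Taking $S=(c_1+c_2)(T-\eta^{n-1})$ proves (i). Under the assumptions of (ii), the current $RT$ is
bounded by \eqref{eq: potential}. So $C_\eta\,\eta^{n-1}-RT\in\cA(X)$ for a suitable $C_\eta$, and
it remains to add $T+RT$.
\end{proof}

\subsection{Forms with bounded averages over curves}
Finally, let us state the dual form of Theorem \ref{thm: main}. The passage from currents to forms
is Sullivan's duality argument \cite{S}.

\begin{cor}\label{cor: dual}
There is a constant $C$ with the following property. Let $\alpha$ be a smooth real $(1,1)$-form on
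$X$, not necessarily closed, such that $|\int_Z\alpha|\le\deg Z$ for all algebraic curves
$Z\subset X$. Then $|\langle T,\alpha\rangle|\le C\|T\|$ for every $T\in\cP(X)$ with an algebraic
class. Moreover, there is a smooth closed real $2$-form $\gamma$, with zero integral over every
algebraic curve, such that
$$\alpha-\gamma^{1,1}<(C+1)\,\omega\quad\text{at every point of }X\,.$$
\end{cor}
\begin{proof}
The assumption passes to the limit and gives $|\langle T^\pm,\alpha\rangle|\le\|T^\pm\|$. So the
first statement follows from Theorem \ref{thm: main}.

Suppose that the second one fails. Then the affine space of forms
$(C+1)\omega-\alpha+\gamma^{1,1}$ does not meet the open convex cone of continuous positive
definite $(1,1)$-forms. By the Hahn--Banach theorem, there is a non-zero positive current $T$ of
bidimension $(1,1)$ which vanishes on all the forms $\gamma$ and satisfies
$\langle T,\alpha\rangle\ge(C+1)\|T\|$. It is closed, since it vanishes on exact forms. Its class
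is algebraic, since it is annihilated by every class that annihilates all curves. This contradicts
the first statement.
\end{proof}

\end{document}
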